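\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\nclose}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Cubulating random quotients by projecting to axes]
{Cubulating random quotients \\ by projecting to axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

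\begin{abstract}
We give a short proof of the theorem of Futer and Wise that a cubulated
hyperbolic group remains cubulated and hyperbolic after adding random relators
at low density, and slightly improve their density bound. Cubical
small-cancellation theory is replaced by one elementary lemma about
nearest-point projections to the axes of the relators.
\end{abstract}

\maketitle

\section{Introduction}

In Gromov's \emph{density model} \cite{Gro93}, a random group is the quotient
of a free group by randomly drawn relators of length $\ell$. At density $d$,
the number of relators is the $d$th power of the number of available words. A
property holds \emph{with overwhelming probability} if its probability tends to
$1$ as $\ell\to\infty$. In this sense, random groups are hyperbolic for
$d<\frac12$. Ollivier extended this to quotients of torsion-free hyperbolic
groups \cite{Oll04}.

At lower densities one also finds cube complexes. Wise cubulated $C'(\frac16)$
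groups by joining opposite edges of each relator into walls \cite{Wis04}, and
Ollivier and Wise used the same walls for random groups at density $d<\frac16$
\cite{OW11}. Einstein, Krishna, Montee, Ng, and Steenbock reached that density
for quotients of free products of cubulated groups \cite{EKMNS}. Quotients of a
general torsion-free cubulated hyperbolic group were treated by Futer and Wise
\cite{FW}, using the cubical small-cancellation theory of Wise's monograph
\cite{Wis21}. The aim of this note is to prove their theorem directly.

\subsection{Main result}
As in \cite{FW}, cube complexes carry the combinatorial ($\ell^1$) metric. A
hyperplane of $\widetilde X$ is \emph{essential} unless some finite
neighborhood of it is all of $\widetilde X$. Growth exponents are recalled in
Definition~\ref{Def:Growth}.

\begin{thm}\label{Thm:Main}
Let $X$ be a compact non-positively curved cube complex whose fundamental group
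$G$ is hyperbolic. Measuring growth in $\widetilde X$, write $b$ for the growth
exponent of $G$, and $a$ for the largest growth exponent of the stabilizer of
an essential hyperplane. Fix
\[
c<\min\left\{\frac{b-a}{18},\ \frac{b}{36}\right\}.
\]
Draw $k\le e^{c\ell}$ conjugacy classes $[g_1],\dots,[g_k]$, independently and
uniformly among those of translation length at most $\ell$. With overwhelming
probability, $G/\nclose{g_1,\dots,g_k}$ is hyperbolic and is the fundamental
group of a compact non-positively curved cube complex.
\end{thm}

This contains \cite[Thm 1.1]{FW}, where the denominators are $20$ and $41$.
When $G$ is nonelementary we have $a<b$ by \cite{DFW19}, so $c$ may be taken
positive.

\subsection{The method and its sources}
Futer and Wise thicken the relators to convex cores and verify the cubical
$C'(\frac1{20})$ condition, the $B(8)$ condition, and further convexity and
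separation conditions. They then apply theorems on hyperbolicity, properness,
and torsion from \cite[Chapters 3--5]{Wis21}, which rest on the structure
theory of cubical disc diagrams.

We keep their antipodal walls, but quote no small-cancellation theorem of any
kind. Our one tool is Lemma~\ref{Lem:Chain}, which describes the projections of
a chain of sets linked by relator axes. Applied to orbits of subgroups, it
gives a Greendlinger lemma, and hence hyperbolicity. Applied to hyperplanes, it
shows that walls are quasiconvex and cut every nontrivial element. Freeness of
the action follows, with no separate discussion of torsion. Beyond basic
hyperbolic and cubical geometry, including Haglund's combinatorial axes and
Sageev's dual complex, the only input is the Coornaert--Knieper count of
conjugacy classes.

The probabilistic half also becomes shorter. Overlaps of a relator with a
hyperplane or with another relator are counted as in \cite{FW}. Most of the
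work in \cite[Sec 4.3]{FW} concerns overlaps of a relator with itself. But
there are only $k$ such events, rather than $k^2$, so half of the natural
exponent suffices. That weaker bound has a short proof (Lemma~\ref{Lem:Self}).

Several ideas are borrowed from elsewhere. Greendlinger lemmas over hyperbolic
groups are well known; see Delzant \cite{Del96}. Our proof is a form of
Gromov's windmill argument, as developed by Dahmani, Guirardel, and Osin
\cite{DGO17}. It is closest to the versions in \cite{CMM21,BDD} for the
projection complexes of \cite{BBF15}, and our chains resemble the canoeing
paths of \cite{BDD}. Those versions need relators longer than a large multiple
of the overlaps. Tracking intervals instead of distances lets us reach the
ratio that Theorem~\ref{Thm:Main} requires. Lemma~\ref{Lem:Lift} adapts to
walls the bending argument used to lift polygons in \cite{CM22}, and in the
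study of random quotients by Abbott, Berlyne, Mangioni, Ng, and Rasmussen
\cite{ABMNR}. Choosing a wall at the middle of an overlap, as in
Lemma~\ref{Lem:Cut}, echoes the proof of \cite[Thm 3.5]{FW}. The cocompactness
argument is Sageev's \cite{Sag97}.

\subsection{Overview}
Section~\ref{Sec:Background} fixes notation and recalls standard facts.
Section~\ref{Sec:Criterion} proves a deterministic cubulation criterion,
Theorem~\ref{Thm:Criterion}. Section~\ref{Sec:Random} checks the criterion for
random relators and deduces Theorem~\ref{Thm:Main}.
Section~\ref{Sec:Problems} poses two problems.

\section{Growth and projections}\label{Sec:Background}

This section contains the background material, all of which is standard. If $G$
is elementary, then $b=0$ forces $k=0$ in Theorem~\ref{Thm:Main}. So we assume
that $G$ is nonelementary.

\begin{defn}[Length and growth]\label{Def:Growth}
The \emph{translation length} of $g\in G$ is
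$|g|=\inf_{x\in\widetilde X}\dist(x,gx)$. The \emph{growth exponent} of a
subgroup $K\le G$ is
$\lim_{t\to\infty}\frac1t\log\#\{h\in K:\dist(x,hx)\le t\}$, for any
basepoint~$x$.
\end{defn}

\begin{thm}[Coornaert--Knieper {\cite[Thm 1.1]{CK02}}]\label{Thm:CK}
Let a nonelementary group act properly and cocompactly on a proper geodesic
hyperbolic space, with growth exponent $b$. There is $\epsilon>0$ such that for
all large $\ell$, at least $\epsilon e^{b\ell}/\ell$ conjugacy classes have
translation length at most $\ell$.
\end{thm}

\begin{conv}\label{Conv:Graph}
Subdivide $X$ once, and rescale so that the new edges have length $1$.
Subdivision changes hyperplane stabilizers by index at most $2$, and rescaling
doubles $\ell$ and halves $a,b,c$. So Theorem~\ref{Thm:Main} is unaffected. We
work in the $1$--skeleton $\Gamma$ of $\widetilde X$, a $\delta$--hyperbolic
graph on which the torsion-free group $G$ acts freely and cocompactly.

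A \emph{line} is a bi-infinite geodesic in $\Gamma$. Lines are parametrized by
arclength, with vertices at the integers. Because we have subdivided, each
$g\ne1$ translates some line by $|g|$; see Haglund \cite{Hag}. Such a line is
an \emph{axis} of $g$. The integer $|g|$ is even, since $\Gamma$ has a
$G$--invariant bipartition: its vertices are the centers of the original cubes,
which we sort by the parity of their dimension.

We identify a hyperplane $H$ with the set of midpoints of its dual edges.
Recall from \cite{Sag95} that a closed edge path meets $H$ an even number of
times, and a line meets $H$ at most once. Since carriers are convex, a geodesic
between points of $H$ stays within $1$ of $H$.
\end{conv}

A hyperplane $H$ that meets an axis of some $g$ is essential. Indeed, the
hyperplanes $g^jH$ are distinct, so they cannot all meet one ball. From now on,
\emph{hyperplane} means essential hyperplane.

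\begin{defn}[Shadows]
For each line $A$ and $x\in\Gamma$, choose a point $\pi_A(x)\in A$ nearest to
$x$. As $G$ acts freely, we can arrange $\pi_{gA}(gx)=g\pi_A(x)$. Set
$\dist_A(x,y)=\dist(\pi_A(x),\pi_A(y))$. The \emph{shadow} $S_A(W)$ of a
nonempty set $W\subset\Gamma$ is the smallest closed interval of $A$ containing
$\pi_A(W)$. We write $|I|\in[0,\infty]$ for the length of an interval $I$.
\end{defn}

\begin{lem}\label{Lem:Standard}
There is a constant $C\ge\delta+1$ such that the following hold for every line
$A$.
\begin{enumerate}[\:\: $(1)$]
\item If $\dist_A(x,y)>C$, then
\begin{equation}\label{Eqn:Through}
\dist(x,y)\ge \dist(x,A)+\dist_A(x,y)+\dist(y,A)-C,
\end{equation}
and any geodesic $[x,y]$ passes within $C$ of each point of $A$ between
$\pi_A(x)$ and $\pi_A(y)$.
\item If $\gamma$ is a line and $T$ is a number with $C<T\le|S_A(\gamma)|$,
then $A$ and $\gamma$ can be parametrized so that
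$\dist(A(t),\gamma(t))\le C$ for $0\le t\le T$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{Eqn:Through}, see \cite[Chapter 10, Prop 2.1]{CDP90}. It says that
the path from $x$ to $y$ through $\pi_A(x)$ and $\pi_A(y)$ is a
$(1,C)$--quasigeodesic. Such a path fellow-travels $[x,y]$ synchronously, which
gives the other assertions after enlarging $C$.
\end{proof}

\begin{defn}[Pieces]
For lines $A$ and $B$, the \emph{piece} $P_A(B)$ is the closed
$4C$--neighborhood of $S_A(B)$ in $A$.
\end{defn}

The first part of the next lemma is a form of Behrstock's inequality; compare
\cite{BBF15}.

\begin{lem}\label{Lem:Basic}
Let $A,B$ be lines, and let $x,y\in\Gamma$.
\begin{enumerate}[\:\: $(1)$]
\item If $\dist(x,B)\le\max\{\dist(x,A),C\}$, then $\pi_A(x)\in P_A(B)$. In
particular, for every $x$,
\begin{equation}\label{Eqn:Either}
\pi_A(x)\in P_A(B)\qquad\text{or}\qquad \pi_B(x)\in P_B(A).
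\end{equation}
\item Suppose $r\in G$ translates $A$ by $L>C$, in the direction from
$\pi_A(y)$ to $\pi_A(x)$. If $\dist_A(x,y)>L/2+C$, then
$\dist(x,ry)<\dist(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\pi_A(x)\notin P_A(B)$, then $\dist_A(x,\pi_B(x))>4C$, and
\eqref{Eqn:Through} gives $\dist(x,B)>\dist(x,A)+3C$.

(2) We have $\dist(x,ry)\le\dist(x,A)+|\dist_A(x,y)-L|+\dist(y,A)$, and the
middle term is less than $\dist_A(x,y)-C$. Now apply \eqref{Eqn:Through}.
\end{proof}

\section{Small cancellation and walls}\label{Sec:Criterion}

In this section we prove the following criterion, which involves no
probability.

\begin{thm}\label{Thm:Criterion}
Let $g_1,\dots,g_k\in G\setminus\{1\}$ have axes $\alpha_1,\dots,\alpha_k$.
Suppose that for some $\theta\ge100C$ and all $i,j$:
\begin{enumerate}[\:\: \upshape(C1)]
\item $|g_i|\ge17\theta$;
\item $|S_{\alpha_i}(H)|\le\theta$ for every hyperplane $H$;
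\item $|P_{\alpha_i}(h\alpha_j)|\le\theta$ for every $h\in G$, unless $i=j$ and
$h\in\langle g_i\rangle$.
\end{enumerate}
Then $G/\nclose{g_1,\dots,g_k}$ is hyperbolic, and acts freely and cocompactly
on a CAT(0) cube complex.
\end{thm}

We assume these hypotheses throughout the section. Write
\[
N=\nclose{g_1,\dots,g_k},\qquad \ol G=G/N,\qquad
\ol\Gamma=N\backslash\Gamma,\qquad \Lambda=\max_i|g_i|.
\]
Then $\ol G$ acts freely and cocompactly on the graph $\ol\Gamma$. Let $\cA$ be
the set of all translates of the $\alpha_i$. By (C3), the stabilizer of
$A=h\alpha_i$ is generated by $r_A=hg_ih^{-1}$, and $|P_A(B)|\le\theta$ for
distinct $A,B\in\cA$. The elements $r_A$ generate $N$. Put $L_A=|r_A|$.

\subsection{Chains}

\begin{defn}[Touching and chains]
An axis $A\in\cA$ \emph{touches} a nonempty set $W\subset\Gamma$ if $P_D(A)$
meets $S_D(W)$ for every $D\in\cA\setminus\{A\}$. For example, this holds if
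$A$ meets $W$.

A \emph{chain} is a sequence $W_0,A_1,W_1,\dots,A_m,W_m$ of nonempty sets
$W_j\subset\Gamma$ and axes $A_j\in\cA$, with $m\ge0$, such that for every $j$:
\begin{itemize}
\item $A_j\ne A_{j+1}$, and $A_j$ touches both $W_{j-1}$ and $W_j$;
\item the shadows $S_{A_j}(W_{j-1})$ and $S_{A_j}(W_j)$ are more than $3\theta$
apart.
\end{itemize}
\end{defn}

\begin{lem}\label{Lem:Chain}
Given a chain, let $x\in W_0$ and $y\in W_m$.
\begin{enumerate}[\:\: $(1)$]
\item For each $j$, the point $\pi_{A_j}(x)$ is within $\theta$ of
$S_{A_j}(W_{j-1})$, and $\pi_{A_j}(y)$ is within $\theta$ of $S_{A_j}(W_j)$. In
particular, $\dist_{A_j}(x,y)>\theta$.
\item If $D\in\cA\setminus\{A_1,\dots,A_m\}$ and $|S_D(W_j)|\le\theta$ for all
$j$, then $\dist_D(x,y)\le3\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By symmetry it is enough to treat $x$. The claim is clear for $j=1$.
Suppose it holds for some $j<m$. The piece $P_{A_j}(A_{j+1})$ has length at
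most $\theta$ and meets $S_{A_j}(W_j)$, so it cannot contain $\pi_{A_j}(x)$. By
\eqref{Eqn:Either}, the point $\pi_{A_{j+1}}(x)$ lies in $P_{A_{j+1}}(A_j)$.
This piece meets $S_{A_{j+1}}(W_j)$, which proves the claim for $j+1$.

(2) Put $I_0=\{\pi_D(x)\}$ and $I_{m+1}=\{\pi_D(y)\}$, and $I_j=P_D(A_j)$ for
$1\le j\le m$. By (1), the piece $P_{A_j}(D)$ misses $\pi_{A_j}(x)$ or
$\pi_{A_j}(y)$. So by \eqref{Eqn:Either}, every $I_j$ contains $\pi_D(x)$ or
$\pi_D(y)$. Hence for some $j$ we have $\pi_D(x)\in I_j$ and
$\pi_D(y)\in I_{j+1}$. Both of these intervals meet $S_D(W_j)$, and all three
have length at most $\theta$.
\end{proof}

\subsection{A Greendlinger lemma and hyperbolicity}

\begin{prop}\label{Prop:Greendlinger}
For every $o\in\Gamma$ and $n\in N\setminus\{1\}$, there is $A\in\cA$ with
$\dist_A(o,no)\ge L_A-4\theta$.
\end{prop}

\begin{proof}
Fix $o$. Call a subgroup $K\le N$ \emph{good} if
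\begin{enumerate}[\:\: (a)]
\item the conclusion holds for every $n\in K\setminus\{1\}$, and
\item $|S_D(Ko)|\le3\theta$ for every $D\in\cA$ with $r_D\notin K$.
\end{enumerate}
The trivial group is good, and so is any nested union of good subgroups. Let
$K$ be a maximal good subgroup, and suppose for a contradiction that $K\ne N$.
Set
\[
W=Ko,\qquad
\cB=\{B\in\cA: r_B\notin K\text{ and $B$ touches $W$}\},
\]
and let $K'$ be generated by $K$ and the $r_B$ with $B\in\cB$.

First, $K'\ne K$. To see this, choose $B\in\cA$ as close to $o$ as possible
subject to $r_B\notin K$, and let $D\in\cA\setminus\{B\}$. If $r_D\in K$, then
$S_D(W)=D$. Otherwise $\dist(o,B)\le\dist(o,D)$, so $\pi_D(o)\in P_D(B)$ by
Lemma~\ref{Lem:Basic}(1). Thus $B$ touches $W$, and $r_B\in K'\setminus K$.

It remains to show that $K'$ is good. Since $K$ preserves $\cB$, any $n\in K'$
lies in a coset $s_1\cdots s_mK$, where $1\ne s_j\in\langle r_{B_j}\rangle$,
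with $B_j\in\cB$ and $B_j\ne B_{j+1}$. Put
\[
n_j=s_1\cdots s_j,\qquad W_j=n_jW,\qquad A_j=n_{j-1}B_j=n_jB_j.
\]
Then $A_j\neq A_{j+1}$, and $A_j$ touches $W_{j-1}$ and $W_j$. The shadows of
these two sets on $A_j$ have length at most $3\theta$ by (b), and differ by a
nontrivial power of $r_{A_j}$. So they are at least $L_{A_j}-3\theta>3\theta$
apart. We therefore have a chain, with $o\in W_0$ and $no\in W_m$.

If $n\notin K$, then $m\ge1$, and Lemma~\ref{Lem:Chain}(1) gives
$\dist_{A_1}(o,no)\ge(L_{A_1}-3\theta)-\theta$. So $K'$ satisfies (a).

For (b), let $r_D\notin K'$. Then $u^{-1}r_Du\notin K'$ for all $u\in K'$, so
$u^{-1}D$ does not touch $W$. Hence $D$ touches no $W_j$, and in particular
differs from every $A_j$. For each $j$, there is thus an axis $E\ne D$ with
$P_E(D)\cap S_E(W_j)=\emptyset$. By \eqref{Eqn:Either} we get
$S_D(W_j)\subset P_D(E)$, so $|S_D(W_j)|\le\theta$. Now
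Lemma~\ref{Lem:Chain}(2) gives $\dist_D(o,no)\le3\theta$. Applying this to
$u^{-1}D$ yields $\dist_D(uo,uno)\le3\theta$ for all $u,n\in K'$, which is (b).
\end{proof}

\begin{cor}\label{Cor:Hyperbolic}
The graph $\ol\Gamma$ and the group $\ol G$ are hyperbolic.
\end{cor}

\begin{proof}
It suffices to show that every nonconstant closed edge path in $\ol\Gamma$ has
a non-geodesic subpath of length at most $3\Lambda$. Dehn's algorithm then
gives a linear isoperimetric inequality, which implies hyperbolicity
\cite[III.H.2.9]{BH99}.

A counterexample would lift to a $3\Lambda$--local geodesic $\sigma$ in
$\Gamma$, from $o$ to $no$ with $n\in N$. Since $3\Lambda>8\delta$, the path
$\sigma$ is a $(3,2\delta)$--quasigeodesic with distinct endpoints, whose
$3\delta$--neighborhood contains $[o,no]$ \cite[III.H.1.13--14]{BH99}. By
Proposition~\ref{Prop:Greendlinger} and Lemma~\ref{Lem:Standard}(1), there are
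$u,v\in\sigma$ within $4C$ of two points that are exactly $L_A-4\theta$ apart
on some $A\in\cA$. The subpath from $u$ to $v$ has length between $13\theta-8C$
and $3\Lambda$, so it projects to a geodesic. But the images of $u$ and $v$ in
$\ol\Gamma$ are at most $4\theta+8C$ apart, a contradiction.
\end{proof}

\subsection{Walls}

\begin{defn}[Walls and galleries]
Two hyperplanes are \emph{opposite along} $A\in\cA$ if they meet $A$ at points
$L_A/2$ apart. Consider the equivalence relation on hyperplanes generated by
opposition and by translation by $N$. A \emph{wall} is the union of the
hyperplanes in one class.

A \emph{gallery} from $H_0$ to $H_m$ is a sequence $H_0,A_1,H_1,\dots,A_m,H_m$
in which $H_{j-1}$ and $H_j$ are opposite along $A_j$, and $A_j\ne A_{j+1}$.
\end{defn}

Every gallery is a chain: by (C2), the shadows of $H_{j-1}$ and $H_j$ on $A_j$
are at least $L_{A_j}/2-2\theta>3\theta$ apart.

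Given a wall $V$, color the vertices of $\Gamma$ with two colors, so that the
color changes exactly across the points of $V$. Each element of $N$ preserves
$V$, so it either preserves the colors or swaps them. For $A\in\cA$, the set
$V\cap A$ is invariant under translation of $A$ by the integer $L_A/2$. So a
period of $A$ meets $V$ an even number of times, and $r_A$ preserves the
colors. Thus the coloring descends to $\ol\Gamma$, which is divided into two
\emph{sides} by the image $\ol V$ of $V$. We call the sets $\ol V$ walls as
well. They are pairwise disjoint, and are permuted by $\ol G$.

Call a pair of points $x,y\in\Gamma$ \emph{taut} if
$\dist_A(x,y)\le L_A/2+\theta+C$ for all $A\in\cA$.

\begin{lem}\label{Lem:Lift}
Let $H,H'$ be hyperplanes in the same wall. If some pair $x\in H$, $y\in H'$ is
taut, then there is a gallery from $H$ to $H'$.
\end{lem}

\begin{proof}
Opposition is $N$--invariant, so some sequence of oppositions leads from $H$ to
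an $N$--translate of $H'$. A shortest such sequence is a gallery. Indeed, if
$A_j=A_{j+1}$, then $H_{j-1}=sH_{j+1}$ for some $s\in\langle r_{A_j}\rangle$,
and translating the tail by $s$ saves two steps.

Among all $n\in N$ admitting a gallery from $H$ to $nH'$, choose one that
minimizes $\dist(y,ny)$. Suppose $n\ne1$. By
Proposition~\ref{Prop:Greendlinger}, there is $B\in\cA$, which we identify with
$\RR$, such that $\pi_B(ny)-\pi_B(y)\ge L_B-4\theta$. Tautness and (C1) give
\[
\pi_B(ny)-\pi_B(x)\ \ge\ L_B/2-5\theta-C\ >\ 3\theta .
\]
By Lemma~\ref{Lem:Chain}(2), the axis $B$ occurs in the gallery, say $B=A_j$.
By Lemma~\ref{Lem:Chain}(1), the point $H_j\cap B$ lies to the right of
$H_{j-1}\cap B$. Let $r=r_B^{\pm1}$ translate $B$ to the left. Then $rH_j$ is
also opposite to $H_{j-1}$ along $B$, and $rA_{j+1}\ne B$. So applying $r$ to
$H_j,A_{j+1},\dots,H_m$ produces a gallery from $H$ to $rnH'$. But
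$\dist(y,rny)<\dist(y,ny)$ by Lemma~\ref{Lem:Basic}(2), a contradiction.
\end{proof}

\begin{lem}\label{Lem:Quasiconvex}
Every wall $\ol V$ is $Q$--quasiconvex in $\ol\Gamma$, where
$Q=\Lambda+2\delta+1$.
\end{lem}

\begin{proof}
Lift a geodesic with endpoints on $\ol V$ to a geodesic $[x,y]$ in $\Gamma$.
Then $\dist(x,y)\le\dist(x,ny)$ for all $n\in N$, so the pair $x,y$ is taut by
Lemma~\ref{Lem:Basic}(2). Lemma~\ref{Lem:Lift} provides a gallery with
$x\in H_0$ and $y\in H_m$. By Lemmas~\ref{Lem:Chain}(1)
and~\ref{Lem:Standard}(1), there is a point $z_j\in[x,y]$ within $C+2\theta$ of
$H_{j-1}\cap A_j$, hence within $\Lambda$ of both $H_{j-1}$ and $H_j$. Put
$z_0=x$ and $z_{m+1}=y$. The subsegments $[z_j,z_{j+1}]$ cover $[x,y]$. Both
ends of $[z_j,z_{j+1}]$ are within $\Lambda$ of $H_j$, so by thinness of
quadrilaterals all of it is within $Q$ of $H_j\subset V$.
\end{proof}

\begin{lem}\label{Lem:Cut}
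Let $g\in G\setminus N$ have the least translation length in its coset $gN$,
and let $\gamma$ be an axis of $g$. Then some wall meets $\gamma$ exactly once.
\end{lem}

\begin{proof}
\textbf{Step 1}: $|S_A(\gamma)|\le L_A/2+\theta+C$ for every $A\in\cA$.

Otherwise, parametrize $A$ and $\gamma$ as in Lemma~\ref{Lem:Standard}(2), for
some $T$ with $L_A/2+\theta+C<T\le L_A$. Inverting $g$ if necessary, assume
$g\gamma(t)=\gamma(t+|g|)$. If $|g|\le t\le T$, then $A(t)$ is within $2C$ of
$gA(t-|g|)$, hence within $4C$ of the projection of that point to $A$. So
$A(t)\in P_A(gA)$. Since $g\notin N$, we have $gA\ne A$, and therefore
$T-|g|\le\theta$. Thus $s=T-\theta$ satisfies $L_A/2+C<s\le|g|$. If
$r=r_A^{\pm1}$ translates $A$ backward, then
\[
|rg|\le\dist\big(\gamma(0),r\gamma(s)\big)+(|g|-s)
\le(2C+L_A-s)+(|g|-s)<|g|,
\]
contrary to the choice of $g$.

\smallskip
\textbf{Step 2}: Suppose that no wall meets $\gamma$ exactly once. Let $x$ be
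the midpoint of any edge of $\gamma$, and let $H_x$ be its hyperplane. The wall
of $H_x$ contains another point $y\in\gamma$, and $y\notin H_x$. By Step 1 and
Lemma~\ref{Lem:Lift}, there is a gallery from $H_x$ to $H_y\neq H_x$. Its first
axis $B$ meets $H_x$, and Lemma~\ref{Lem:Chain}(1) gives
\begin{equation}\label{Eqn:Return}
\dist_B(x,y)\ \ge\ L_B/2-3\theta\ >\ 5\theta .
\end{equation}

In particular, some $A\in\cA$ has $T:=|S_A(\gamma)|>5\theta$. Parametrize $A$
and $\gamma$ as in Lemma~\ref{Lem:Standard}(2). Now choose the edge midpoint
$x\in\gamma$ within $\frac12$ of $\gamma(T/2)$, and let $y$ and $B$ be as
above.

Suppose $B=A$. For $0\le t\le T$, the projection of $\gamma(t)$ is within $2C$
of $A(t)$. So $S_A(\gamma)$, which has length $T$, lies in $A([-2C,T+2C])$.
Together with \eqref{Eqn:Return} and Step 1, this yields
\[
L_A/2-3\theta\le\dist_A(x,y)\le T/2+5C\le L_A/4+\theta/2+6C.
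\]
Hence $L_A\le14\theta+24C$, contradicting (C1).

Suppose $B\ne A$. By Lemma~\ref{Lem:Basic}(1), the map $\pi_B$ sends
$\gamma([0,T])$, which contains $x$, into $P_B(A)$. So $\pi_B(y)\notin P_B(A)$
by \eqref{Eqn:Return}. This has two consequences. First,
$y\notin\gamma([0,T])$; by symmetry, say $y=\gamma(t)$ with $t>T$. Second,
$\pi_A(y)\in P_A(B)$ by \eqref{Eqn:Either}. Since $B$ meets $H_x$, this piece
meets $S_A(H_x)$, and so $\dist_A(x,y)\le2\theta$. Therefore
\begin{align*}
t-T/2-\tfrac12\le\dist(x,y)
&\le\dist(x,A)+\dist_A(x,y)+\dist(y,A)\\
&\le C+2\theta+(t-T+C).
\end{align*}
Hence $T\le4\theta+4C+1$, contradicting $T>5\theta$.
\end{proof}

\subsection{The dual cube complex}
Two walls in $\ol\Gamma$ \emph{cross} if each side of one shares a vertex with
each side of the other. Any two vertices are separated by finitely many walls,
so Sageev's construction applies \cite{Sag95,Nic04,CN05}. It gives an action of
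$\ol G$ on a CAT(0) cube complex $Z$ whose hyperplanes correspond to the walls,
with crossing hyperplanes corresponding to crossing walls. It also gives an
equivariant map from the vertices of $\ol\Gamma$ to those of $Z$, under which
the number of separating walls becomes the combinatorial distance.

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Hyperbolicity is Corollary~\ref{Cor:Hyperbolic}.

To see that the action on $Z$ is free, lift a nontrivial element $\ol g$ to
$g\in G$ as in Lemma~\ref{Lem:Cut}, and let the wall $V$ meet $\gamma$ only at
$x$. Then $g^iV$ meets $\gamma$ only at $g^ix$. So for a vertex $v\in\gamma$,
at least $j$ walls separate the images of $v$ and $g^jv$. Thus $\ol g$ has an
unbounded orbit in $Z$, and fixes no point.

For cocompactness, note first that crossing walls are at most $Q$ apart.
Indeed, if $\dist(\ol V,\ol V')>Q$, then by Lemma~\ref{Lem:Quasiconvex} each
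wall lies on one side of the other. A shortest path from any vertex to
$\ol V\cup\ol V'$ reaches one wall without meeting the other. So no vertex lies
on the far side of both.

Now take finitely many pairwise crossing walls, and a basepoint
$o\in\ol\Gamma$. Let $\ol V_1$ be the member farthest from $o$, and let
$p\in\ol V_1$ be nearest to $o$. We claim that $p$ is close to every member
$\ol V$, where ``close'' depends only on $Q$ and the hyperbolicity constant of
$\ol\Gamma$. Pick $q\in\ol V$ nearest to $o$, and $u\in\ol V_1$, $u'\in\ol V$
with $\dist(u,u')\le Q$. As a nearest point of a quasiconvex set, $p$ is close
to $[o,u]$. Hence it is close to $[q,u']$ or to $[o,q]$. In the first case the
claim follows from quasiconvexity. In the second, $p$ is close to $q$, because
$\dist(o,q)\le\dist(o,p)$.

A ball meets only finitely many walls, and $\ol G$ acts cocompactly on
$\ol\Gamma$. So there are finitely many orbits of finite pairwise crossing
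families. Hence $Z$ is finite dimensional. Since a maximal cube is determined
by its hyperplanes, the action is cocompact.
\end{proof}

\section{Pieces of random relators}\label{Sec:Random}

This section verifies (C1)--(C3) for random relators, and proves
Theorem~\ref{Thm:Main}. Let $\ell$ be large, and set
\[
\theta=\ell/18,\qquad \mu=\lfloor\theta/2-4C\rfloor .
\]
We write $f\lesssim f'$ if $f\le e^{o(\ell)}f'$, where the error term depends
only on $X$. In each nontrivial conjugacy class, fix an element $g$ and an axis
$\alpha_g$. Let $w_g$ be the closed path $\langle g\rangle\backslash\alpha_g$
in $X$. Call the class \emph{long} if $|g|\ge17\theta$. Below, $[g]$ is uniform
among the classes of length at most $\ell$.

\begin{defn}[Arcs]
An \emph{arc} is a homotopy class of edge paths in $X$, relative to the
endpoints. Equivalently, it is the $G$--orbit of a pair $(u,v)$ of vertices of
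$\Gamma$. Its \emph{length} is $\dist(u,v)$. Two arcs are \emph{parallel} if,
after possibly reversing one, they are represented by pairs whose corresponding
vertices are at most $C$ apart.
\end{defn}

Each arc is parallel to boundedly many others. For $t\le\ell$, the number of
arcs of length at most $t$ is $\lesssim e^{bt}$. When $w_g$ is cut into
subpaths, their arcs determine $[g]$. Cutting into two subpaths and dividing by
the count in Theorem~\ref{Thm:CK}, we get the following for any set $\Sigma$ of
arcs and any integer $0\le t\le17\theta$:
\begin{equation}\label{Eqn:Count}
\Pr\left(\begin{array}{c}
[g]\text{ is long, and some subpath of }w_g^{\pm1}\\
\text{of length $t$ has its arc in }\Sigma
\end{array}\right)\lesssim|\Sigma|\,e^{-bt}.
\end{equation}

\subsection{Hyperplanes and other relators}

\begin{lem}\label{Lem:Easy}
Fix a nontrivial class $[g']$ of length at most $\ell$.
\begin{enumerate}[\:\: $(1)$]
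\item The probability that $[g]$ is not long is $\lesssim e^{-b\theta}$.
\item The probability that $[g]$ is long and $|S_{\alpha_g}(H)|>\theta$ for
some hyperplane $H$ is $\lesssim e^{-(b-a)\theta}$.
\item The probability that $[g]$ is long and
$|P_{\alpha_g}(h\alpha_{g'})|>\theta$ for some $h\in G$ is
$\lesssim e^{-b\theta}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A class that is not long is determined by one arc of length less than
$\ell-\theta$. Apply Theorem~\ref{Thm:CK}.

(2) By Lemma~\ref{Lem:Standard}(1), the line $\alpha_g$ contains an edge path
of length $2\mu$ whose ends are within $C+1$ of $H$. There are finitely many
orbits of hyperplanes, each with cocompact stabilizer. So the number of
possible arcs is $\lesssim e^{a\theta}$. Apply \eqref{Eqn:Count}.

(3) By Lemma~\ref{Lem:Standard}(2), a subpath of $w_g$ of length $2\mu$ is
parallel to a path of that length along $w_{g'}$. This leaves $O(\ell)$
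possible arcs. Apply \eqref{Eqn:Count}.
\end{proof}

\subsection{Overlaps of a relator with itself}
The next lemma also rules out proper powers, since a root of $g$ gives an
infinite piece.

\begin{lem}\label{Lem:Self}
The probability that $[g]$ is long and $|P_{\alpha_g}(h\alpha_g)|>\theta$ for
some $h\notin\langle g\rangle$ is $\lesssim e^{-b\theta/2}$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_g$ and $L=|g|$. By Lemma~\ref{Lem:Standard}(2), there are
a parametrization of $\alpha$ and a map $\phi(t)=s\pm t$, with $s\in\ZZ$, such
that
\begin{equation}\label{Eqn:Self}
\dist\big(\alpha(t),\,h\alpha(\phi(t))\big)\le C
\qquad\text{for } 0\le t\le2\mu .
\end{equation}
Multiplying $h$ on the right by a power of $g$, we may assume $|s|\le L/2$. We
still have $h\ne1$.

\smallskip
\textbf{Case 1}: $\phi$ is a reflection, or $|s|\ge\mu$. We claim that in the
circle $\RR/L\ZZ$, one of the intervals $(0,\mu)$ and $(\mu,2\mu)$ is disjoint
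from its image under $\phi$. For a rotation this is clear. A reflection swaps
the semicircles between two antipodal fixed points, and since $2\mu<L/2$, one
of our intervals contains neither point.

So $w_g$ is a cyclic concatenation $\sigma\rho\sigma'\rho'$, where $\sigma$ and
$\sigma'$ are parallel and have length $\mu$. The other three subpaths
$\sigma,\rho,\rho'$ have total length at most $\ell-\mu$, so the number of
choices for their arcs is $\lesssim e^{b(\ell-\mu)}$. Each leaves boundedly
many choices for $\sigma'$. By Theorem~\ref{Thm:CK}, this case has probability
$\lesssim e^{-b\mu}$.

\smallskip
\textbf{Case 2}: $\phi(t)=s+t$ with $|s|<\mu$. Let $u,v$ be the ends of the
segment $\alpha\big([0,2\mu]\cup[s,s+2\mu]\big)$, which has length $2\mu+|s|$.
By \eqref{Eqn:Self}, the element $h$ moves each of $u$ and $v$ by at most
$|s|+C$. Fix $s$, and count the possible arcs $(u,v)$. After translating, $u$
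lies in a fixed finite set. There are $\lesssim e^{b|s|}$ choices for $h$, and
$\lesssim e^{b|s|}$ choices for the arc $(v,hv)$.

These choices determine $v$ up to the centralizer of $h$. Indeed, if
$(v',hv')=(fv,fhv)$, then $hfv=fhv$, so $hf=fh$. As $G$ is torsion-free and
hyperbolic, this centralizer is infinite cyclic. Its generator has translation
length at least $1$, so at most $2\ell+1$ points of any orbit lie within $\ell$
of $u$. Hence the number of possible arcs $(u,v)$ is $\lesssim e^{2b|s|}$. By
\eqref{Eqn:Count}, this case has probability
\[
\lesssim\sum_{|s|<\mu}e^{2b|s|}\,e^{-b(2\mu+|s|)}\lesssim e^{-b\mu}.\qedhere
\]
\end{proof}

\subsection{Many relators}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $\alpha_i=\alpha_{g_i}$. Apply Lemmas~\ref{Lem:Easy} and~\ref{Lem:Self} to
each $[g_i]$, conditioning on $[g_j]$ for the pairs $i\ne j$. The probability
that one of (C1)--(C3) fails is
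\[
\lesssim\ k\,e^{-(b-a)\theta}+k\,e^{-b\theta/2}+k^2e^{-b\theta}.
\]
Since $\theta=\ell/18$ and $k\le e^{c\ell}$, the hypothesis on $c$ makes each
term decay exponentially in $\ell$. For large $\ell$ we also have
$\theta\ge100C$. So with overwhelming probability,
Theorem~\ref{Thm:Criterion} shows that $\ol G=G/\nclose{g_1,\dots,g_k}$ is
hyperbolic, and acts freely and cocompactly on a CAT(0) cube complex $Z$. The
quotient $\ol G\backslash Z$ is the required cube complex.
\end{proof}

\section{Problems}\label{Sec:Problems}

We close with two questions about the hypotheses of
Theorem~\ref{Thm:Criterion}. The proof of Proposition~\ref{Prop:Greendlinger}
needs only $L_A>6\theta$. The largest demand on (C1) comes from
Lemma~\ref{Lem:Lift}.

\begin{prob}
Can the constant $17$ in (C1) be replaced by any number greater than $6$, as it
can for free groups \cite{Wis04}?
\end{prob}

The exponent $a$ enters only through (C2), which is not used for hyperbolicity.
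This brings us to a special case of \cite[Problem 7.2]{FW}.

\begin{prob}
Is there a density $d_0>0$, independent of $X$, such that the conclusion of
Theorem~\ref{Thm:Main} holds for all $c<d_0b$?
\end{prob}

\begin{thebibliography}{EKMNS25}

\bibitem[ABMNR25]{ABMNR}
C.~Abbott, D.~Berlyne, G.~Mangioni, T.~Ng, and A.~J. Rasmussen,
\emph{Random quotients preserve acylindrical and hierarchical hyperbolicity},
arXiv:2507.16677.

\bibitem[BBF15]{BBF15}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara,
\emph{Constructing group actions on quasi-trees and applications to mapping
class groups}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[BDD$^+$20]{BDD}
M.~Bestvina, R.~Dickmann, G.~Domat, S.~Kwak, P.~Patel, and E.~Stark,
\emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

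\bibitem[CDP90]{CDP90}
M.~Coornaert, T.~Delzant, and A.~Papadopoulos,
\emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441,
Springer, 1990.

\bibitem[CK02]{CK02}
M.~Coornaert and G.~Knieper,
\emph{Growth of conjugacy classes in Gromov hyperbolic groups},
Geom. Funct. Anal. \textbf{12} (2002).

\bibitem[CM22]{CM22}
M.~Clay and J.~Mangahas,
\emph{Hyperbolic quotients of projection complexes},
Groups Geom. Dyn. \textbf{16} (2022).

\bibitem[CMM21]{CMM21}
M.~Clay, J.~Mangahas, and D.~Margalit,
\emph{Right-angled Artin groups as normal subgroups of mapping class groups},
Compos. Math. \textbf{157} (2021).

\bibitem[CN05]{CN05}
I.~Chatterji and G.~Niblo,
\emph{From wall spaces to CAT(0) cube complexes},
Internat. J. Algebra Comput. \textbf{15} (2005).

\bibitem[Del96]{Del96}
T.~Delzant,
\emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques},
Duke Math. J. \textbf{83} (1996).

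\bibitem[DFW19]{DFW19}
F.~Dahmani, D.~Futer, and D.~T. Wise,
\emph{Growth of quasiconvex subgroups},
Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019).

\bibitem[DGO17]{DGO17}
F.~Dahmani, V.~Guirardel, and D.~Osin,
\emph{Hyperbolically embedded subgroups and rotating families in groups acting
on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[EKMNS25]{EKMNS}
E.~Einstein, S.~Krishna M~S, M.~Montee, T.~Ng, and M.~Steenbock,
\emph{Random quotients of free products}, arXiv:2502.08630.

\bibitem[FW21]{FW}
D.~Futer and D.~T. Wise,
\emph{Cubulating random quotients of hyperbolic cubulated groups},
arXiv:2106.04497.

\bibitem[Gro93]{Gro93}
M.~Gromov,
\emph{Asymptotic invariants of infinite groups},
London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[Hag23]{Hag}
F.~Haglund,
\emph{Isometries of CAT(0) cube complexes are semi-simple},
Ann. Math. Qu\'e. \textbf{47} (2023); arXiv:0705.3386.

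\bibitem[Nic04]{Nic04}
B.~Nica,
\emph{Cubulating spaces with walls}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[Oll04]{Oll04}
Y.~Ollivier,
\emph{Sharp phase transition theorems for hyperbolicity of random groups},
Geom. Funct. Anal. \textbf{14} (2004).

\bibitem[OW11]{OW11}
Y.~Ollivier and D.~T. Wise,
\emph{Cubulating random groups at density less than $1/6$},
Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Sag95]{Sag95}
M.~Sageev,
\emph{Ends of group pairs and non-positively curved cube complexes},
Proc. London Math. Soc. \textbf{71} (1995).

\bibitem[Sag97]{Sag97}
M.~Sageev,
\emph{Codimension-$1$ subgroups and splittings of groups},
J. Algebra \textbf{189} (1997).

\bibitem[Wis04]{Wis04}
D.~T. Wise,
\emph{Cubulating small cancellation groups},
Geom. Funct. Anal. \textbf{14} (2004).

\bibitem[Wis21]{Wis21}
D.~T. Wise,
\emph{The structure of groups with a quasiconvex hierarchy},
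Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
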